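\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\row}{row}

\newcommand{\0}{\mathbf{0}}
\newcommand{\cL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{PR}[theorem]{Proposition}
\newtheorem{RE}[theorem]{Remark}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Tilt Characterization\\ of Totally Dual Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Guenin and Tun\c{c}el used tilt constraints to characterize the linear systems that are totally dual in a heavy set, such as the dyadic rationals.
We give a short proof of their theorem from textbook linear programming.
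The proof builds an optimal dual solution one block of coordinates at a time, and keeps every multiplier nonnegative.
\end{abstract}

\section{Introduction}\label{sec-intro}
Fix $M\in\Z^{m\times n}$ and $b\in\Z^m$ such that $Q:=\{x\in\R^n:Mx\leq b\}$ is nonempty.\footnote{Feasibility is tacit in \cite{GT}, where the proof picks a point of $Q$. An infeasible system has no admissible weights, so there is nothing to characterize.}
Each weight vector $w\in\R^n$ gives rise to a linear program and its dual,
\begin{align*}
& \max\{w^\top x: Mx\leq b\}, \tag{$P_w$}\\
& \min\{b^\top y: M^\top y=w,\ y\geq\0\}. \tag{$D_w$}
\end{align*}
Our terminology is that of Guenin and Tun\c{c}el \cite{GT}.
The vector $w$ is {\em admissible} when these programs have optimal solutions.
A {\em heavy} set is a dense additive subgroup $\cL$ of $\R$ with $\Z\subseteq\cL$.
The system $Mx\leq b$ is {\em totally dual in $\cL$}, or {\em TD in $\cL$}, when the minimum in $(D_w)$ is attained in $\cL^m$ for all admissible $w\in\cL^n$.
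The main theorem of \cite{GT}, restated below as Theorem~\ref{main}, characterizes this property for all heavy sets.
The purpose of this paper is to prove it more simply.

\subsection{Totally dual in $\cL$ systems}
Replacing $\cL$ by $\Z$ in the definition gives the totally dual integral systems of Edmonds and Giles \cite{EG}.
The heavy set of most interest consists of the dyadic rationals, because of Seymour's conjecture that the covering system of an ideal clutter is totally dual in this set \cite[\S 79.3e]{S03}; see \cite{AGT} for recent work.
Abdi, Cornu\'ejols, Guenin and Tun\c{c}el \cite[Theorem 1.1]{ACGT1} treated $\cL=\Z[1/p]$ for a prime $p$.
They showed that a system is TD in $\cL$ exactly when the tight rows at each nonempty face form a {\em generating set for a subspace}, meaning that every vector of $\cL^n$ in their span is a linear combination of them with coefficients in $\cL$.
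The theorem of \cite{GT} asks instead, apart from a condition on the implicit equalities, that certain single linear equations be solvable in $\cL$.
These equations are the {\em tilt constraints}.

The only proof of that theorem known to us is the original one \cite[\S 6]{GT}.
It takes a counterexample $w$ whose optimal face has largest dimension, and an arbitrary solution $u$ in $\cL$ of a tilt constraint.
It then subtracts from $w$ the rows of $M$ weighted by $u$.
As $u$ may have negative entries and the remainder need not be admissible, four further steps are required:
\begin{enumerate}[\;\;(a)]
\item the tight rows at a larger face are shown to generate their cone over $\cL$ \cite[proof of Proposition 6.12]{GT};
\item generating sets for cones are shown to be generating sets for subspaces \cite[Proposition 6.3]{GT}, which gives $y\in\cL^m$ with $M^\top y=w$ but with unknown signs;
\item the affine hull of the optimal face of $(D_w)$ is determined \cite[Proposition 6.8]{GT};
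\item the signs are repaired with a density theorem for convex sets from \cite{ACGT2}.
\end{enumerate}

\subsection{Rounding before tilting}
Our observation is that $u$ can be chosen close to the corresponding block of a strictly complementary dual solution.
Then $u$ is nonnegative, and the remainder is itself an admissible weight with a larger optimal face (Proposition~\ref{step}).
Applying induction to this one weight finishes the proof.
Steps (a), (b) and (c) disappear, and all that is left of (d) is an approximation within a single equation, which we carry out directly.

Several ingredients are inherited.
Subtracting rows to tilt $w$, and ordering weights by the dimension of their optimal faces, are ideas of \cite{GT}.
Proposition~\ref{ratio} is a short substitute for \cite[Proposition 6.9, Remark 6.10, Proposition 6.11]{GT}.
Approximating along an integral basis of a kernel is the argument of the Density Lemma of \cite{ACGT1}, where it is also paired with strict complementarity.
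No result of these papers is assumed.

\subsection{Organization of the paper}
Tilt constraints are defined in \S\ref{sec-key}, where the theorem is stated.
The proof occupies \S\ref{sec-proof}.

\section{The key result}\label{sec-key}
\subsection{The tilt constraint}
For $i\in[m]:=\{1,\ldots,m\}$, the {\em slack} of constraint $i$ is the affine function
\[
s_i(x):=b_i-\row_i(M)x.
\]
For a nonempty face $G$ of $Q$, let $I(G)$ be the set of indices $i$ such that $s_i$ vanishes on $G$.
The constraints indexed by $I(Q)$ are the {\em implicit equalities}, and $M^=$ is the matrix formed by their rows.
A {\em down-face} of $G$ is a face of $Q$ that contains $G$ and has dimension $\dim(G)+1$.
If $w$ is admissible and $(P_w)$ has value $\tau$, we put
\[
f_w(x):=\tau-w^\top x \qquad\mbox{and}\qquad F_w:=\{x\in Q: f_w(x)=0\}.
\]
Thus $F_w$ is the optimal face of $(P_w)$.

Let $F:=F_w$, let $F^+$ be a down-face of $F$, and let $J:=I(F)\setminus I(F^+)$.
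Choose a point $\rho\in\aff(F^+)\setminus\aff(F)$, where $\aff$ stands for affine hull.
The {\em $(w,F,F^+)$-tilt constraint} is the following equation in $u\in\R^J$,
\begin{equation}\label{tilt}
\alpha^\top u=1,\qquad\mbox{where}\quad \alpha_i:=\frac{s_i(\rho)}{f_w(\rho)}\quad\mbox{for } i\in J.
\end{equation}
Proposition~\ref{ratio} will show that $\alpha$ is well defined and does not depend on $\rho$.

\begin{example}\label{ex}
Take $w=(1,1)$ and the system
\[
x_1\leq 0,\qquad x_1+3x_2\leq 0,\qquad x_1+5x_2\leq 0.
\]
Here $F=\{\0\}$, and the ray $F^+=\{(0,x_2):x_2\leq 0\}$ is a down-face with $J=\{2,3\}$.
Using $\rho=(0,-1)$, we find that the tilt constraint is $3u_2+5u_3=1$.
\end{example}

\subsection{The characterization}
A finite family of vectors in $\Z^n$ is an {\em $\cL$-generating set for a cone}, or {\em $\cL$-GSC}, when each point of $\cL^n$ in its conic hull is a combination of the family with nonnegative coefficients from $\cL$.
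The conic hull of the empty family is $\{\0\}$.

\begin{theorem}[{Guenin and Tun\c{c}el \cite[Theorem 2.2]{GT}}]\label{main}
For every heavy set $\cL$, the system $Mx\leq b$ is TD in $\cL$ if and only if
\begin{enumerate}[\;i.]
\item the rows of $M^=$ form an $\cL$-GSC, and
\item for every admissible $w\in\cL^n$ and every down-face $F^+$ of $F_w$, the $(w,F_w,F^+)$-tilt constraint has a solution with all entries in $\cL$.
\end{enumerate}
\end{theorem}

\section{The proof of Theorem~\ref{main}}\label{sec-proof}
\subsection{Dual solutions and slacks}
Besides strong duality, we use two textbook facts.
\begin{enumerate}
\item[(F1)] {\em Strict complementarity} (\cite{GoTu}, see \cite[\S 7.9]{S86}).
If $w$ is admissible, then some optimal solution $y$ of $(D_w)$ has $y_i>0$ for all $i\in I(F_w)$.
\item[(F2)] {\em Faces} (see \cite[Chapter 8]{S86}).
A nonempty face $G$ of $Q$ satisfies $\aff(G)=\{x: s_i(x)=0 \mbox{ for all } i\in I(G)\}$, and it has a down-face unless $G=Q$.
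\end{enumerate}
It is convenient to read a dual solution as an identity between affine functions on $\R^n$.

\begin{RE}\label{dual}
Let $w$ be admissible. A vector $y\geq\0$ is optimal for $(D_w)$ if and only if
\begin{equation}\label{identity}
f_w=\sum_{i\in[m]}y_is_i.
\end{equation}
In that case $y_i=0$ for all $i\notin I(F_w)$.
\end{RE}
\begin{proof}
Comparing coefficients, \eqref{identity} says that $M^\top y=w$ and that $b^\top y$ is the value of $(P_w)$.
On $F_w$ the terms $y_is_i$ are nonnegative and sum to zero, so each of them vanishes there.
\end{proof}

\subsection{A geometric interpretation}
In this subsection $w$ is admissible, $F^+$ is a down-face of $F:=F_w$, and $J,\rho,\alpha$ are as in \eqref{tilt}.
We write $y_J$ for the restriction of $y\in\R^m$ to $J$.

\begin{PR}\label{ratio}
We have $f_w(\rho)\neq 0$, and the following hold.
\begin{enumerate}[\;a.]
\item For $i\in J$ we have $s_i=\alpha_if_w$ on $\aff(F^+)$. In particular, $\alpha$ does not depend on $\rho$.
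\item Every optimal solution $y$ of $(D_w)$ satisfies $\alpha^\top y_J=1$.
\end{enumerate}
\end{PR}
\begin{proof}
Since $\dim(F^+)=\dim(F)+1$, an affine function that vanishes on $F$ and at $\rho$ vanishes on $\aff(F^+)$.
The function $f_w$ vanishes on $F$ but not on all of $F^+$, so $f_w(\rho)\neq0$.
The function $s_i-\alpha_if_w$ vanishes on $F$ and at $\rho$, which gives (a).
For (b), evaluate \eqref{identity} at $\rho$.
Only the terms in $J$ survive, as $y_i=0$ for $i\notin I(F)$ and $s_i(\rho)=0$ for $i\in I(F^+)$.
\end{proof}

The next proposition is the induction step.

\begin{PR}\label{step}
Let $\cL$ be heavy, and suppose that \eqref{tilt} has a solution $\bar u\in\cL^J$.
Then there is a nonnegative $u\in\cL^J$ such that $w':=w-\sum_{i\in J}u_i\row_i(M)^\top$ is admissible, $F_{w'}\supseteq F^+$, and
\begin{equation}\label{split}
f_w=f_{w'}+\sum_{i\in J}u_is_i.
\end{equation}
\end{PR}
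\begin{proof}
Let $K:=I(F^+)$ and take $y$ as in (F1), so that $y$ is positive on $J\cup K$ and zero elsewhere.

We first find solutions of \eqref{tilt} in $\cL^J$ near $y_J$.
By (F2), $\aff(F^+)$ is a rational affine space, so we may take $\rho$ to be rational.
Then $\alpha$ is a real multiple of a rational vector, and hence $\{d\in\R^J:\alpha^\top d=0\}$ has a basis $d^1,\ldots,d^r$ of integer vectors.
By Proposition~\ref{ratio}(b) we can write $y_J=\bar u+\sum_{j}\lambda_jd^j$ with $\lambda_j\in\R$.
Replacing each $\lambda_j$ by a nearby element of $\cL$ gives solutions $u\in\cL^J$ of \eqref{tilt} as close to $y_J$ as we wish.

Any such $u$ satisfies $\sum_{i\in J}(y_i-u_i)\alpha_i=0$, so \eqref{identity} yields
\begin{equation}\label{key}
f_w-\sum_{i\in J}u_is_i\;=\;\sum_{k\in K}y_ks_k+\sum_{i\in J}(y_i-u_i)(s_i-\alpha_if_w).
\end{equation}
By Proposition~\ref{ratio}(a) and (F2), each function $s_i-\alpha_if_w$ vanishes on the nonempty set $\{x:s_k(x)=0 \mbox{ for all } k\in K\}$.
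It is therefore a linear combination of the $s_k$, $k\in K$, with coefficients that do not depend on $u$.
Since $y$ is positive on $J\cup K$, we can thus choose $u$ so close to $y_J$ that $u\geq\0$ and the right side of \eqref{key} is a nonnegative combination of the $s_k$, $k\in K$.

The left side of \eqref{key} is then nonnegative on $Q$ and zero on $F^+$, and it has the form $\tau'-w'^\top x$ for a constant $\tau'$.
So every point of $F^+$ is optimal for $(P_{w'})$, and the left side of \eqref{key} is $f_{w'}$.
\end{proof}

\noindent{\bf Example~\ref{ex}, continued.}
Let $\cL$ be the dyadic rationals, and start from the solution $\bar u=(7,-4)$ of $3u_2+5u_3=1$.
Tilting by $\bar u$ itself would give the weight $(-2,0)$, which is not admissible.
The optimal dual solution $y=\frac1{11}(8,2,1)$ has $y_J=\bar u+\frac{15}{11}(-5,3)$.
Replacing $\frac{15}{11}$ by $\frac{11}8$ gives $u=(\frac18,\frac18)$ and the admissible weight $w'=(\frac34,0)$.
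This is $\frac34$ times the first row, so $(\frac34,\frac18,\frac18)$ is a dyadic optimal solution of $(D_w)$.

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{main}]
Call an admissible $w\in\cL^n$ {\em good} if $(D_w)$ has an optimal solution in $\cL^m$.

\begin{claim*}
Condition (i) holds if and only if every admissible $w\in\cL^n$ with $F_w=Q$ is good.
\end{claim*}
\begin{proof}[Proof of Claim]
If $F_w=Q$, then every optimal solution of $(D_w)$ is supported on $I(Q)$ by Remark~\ref{dual}.
Conversely, if $w=M^\top y$ where $y\geq\0$ is supported on $I(Q)$, then $w^\top x=b^\top y$ for all $x\in Q$, so $w$ is admissible, $F_w=Q$ and $y$ is optimal.
Hence the conic hull of the rows of $M^=$ consists of the admissible $w$ with $F_w=Q$, and the ways of writing such a $w$ as a conic combination of these rows are exactly the optimal solutions of $(D_w)$.
\end{proof}

Suppose that $Mx\leq b$ is TD in $\cL$.
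Then (i) follows from the Claim, and (ii) follows from Proposition~\ref{ratio}(b) applied to an optimal $y\in\cL^m$.

Suppose now that (i) and (ii) hold, and let $w\in\cL^n$ be admissible.
We show that $w$ is good by induction on $\dim(Q)-\dim(F_w)$.
The Claim settles the case $F_w=Q$.
Otherwise $F_w$ has a down-face $F^+$ by (F2), and (ii) lets us take $u$ and $w'$ as in Proposition~\ref{step}.
As $M$ is integral, $w'\in\cL^n$.
As $F_{w'}\supseteq F^+$, induction shows that $w'$ is good, so $f_{w'}=\sum_{i\in[m]}z_is_i$ for some nonnegative $z\in\cL^m$.
Substituting this in \eqref{split} expresses $f_w$ as a combination of the slacks with nonnegative coefficients in $\cL$.
By Remark~\ref{dual}, $w$ is good.
\end{proof}

\noindent
The induction uses only one down-face for each weight.
It therefore also proves the variant stated at the end of \cite{GT}, in which (ii) is required for {\em some} down-face of each $F_w\neq Q$.
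The inclusion $\Z\subseteq\cL$ was never used, so both versions hold for every dense additive subgroup of $\R$.

\end{document}
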